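\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\L{\mathbb{L}}
\def\O{\mathcal{O}}
\def\GL{\mathrm{GL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Deligne--Simpson problem for bilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide when a product of semisimple conjugacy classes contains the identity in $\GL_n(\C)\rtimes\langle\sigma\rangle$, where $\sigma$ is the transpose-inverse automorphism. We assume that $-1$ is not an eigenvalue of the square of any of the classes lying outside $\GL_n(\C)$, and the eigenvalues are otherwise arbitrary. Specifically, the answer is the same as for an ordinary Deligne--Simpson problem on a double cover of the sphere. It is always positive if at least four classes lie outside $\GL_n(\C)$. If two do, it is given by the root system of a star-shaped graph.

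We also decide when there is an irreducible solution, apart from one borderline family. This family does not occur for odd $n$ or for generic eigenvalues.
\end{abstract}

\section{Introduction}

The Deligne--Simpson problem asks for which conjugacy classes $C_1,\dots,C_k$ of a group the equation
\begin{equation}\label{eq:main}
g_1g_2\cdots g_k=1,\qquad g_i\in C_i,
\end{equation}
has a solution, or an irreducible solution. Solutions are local systems on a punctured sphere with prescribed local monodromy.

For $\GL_n(\C)$ the problem is now understood. After work of Simpson \cite{Si} and Kostov \cite{Ko}, Crawley-Boevey \cite{CB3} showed that the existence of a solution in the closures of the classes is governed by a Kac--Moody root system. A root criterion for irreducible solutions was shown to be sufficient by Crawley-Boevey and Shaw \cite{CBS}, and necessary by Crawley-Boevey and Hubery \cite{CBH} and by Shu \cite{Sh2}. For recent work on other connected groups, in the irregular setting, see \cite{KW}.

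This article concerns the disconnected group $\widehat G=\GL_n(\C)\rtimes\langle\sigma\rangle$, where $\sigma g\sigma^{-1}=g^{-T}$ and $\sigma^2=1$. Its \emph{outer} classes, those lying outside $\GL_n(\C)$, are the congruence classes of non-degenerate bilinear forms. The solutions of (\ref{eq:main}) in $\widehat G$ make up twisted character varieties in the sense of Boalch and Yamakawa \cite{BY}. For generic semisimple classes their $E$-polynomials were studied by Shu \cite{Sh1}. We know of no earlier numerical criterion for them to be non-empty.

Let the classes be semisimple, and let $2h\geq2$ of them be outer. A solution restricts to an ordinary local system on the double cover of the sphere branched at the outer punctures. The multiplicities of its local eigenvalues form a vector $\alpha$. When $h=1$ the cover is again a sphere, and $\alpha$ lies in the root lattice of a star-shaped graph. The criteria for $\GL_n(\C)$ are stated in terms of two sets of positive roots, $R_1\supset\Sigma$, which are recalled in Section 3. Throughout we assume
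\begin{equation}\tag{H}
\text{$-1$ is not an eigenvalue of $g^2$ for $g$ in any of the outer classes.}
\end{equation}
Our first result says that there is no obstruction besides the one on the cover.

\medskip
\noindent{\bf Theorem~\ref{thm:weak}.}\quad{\it If $h\geq2$, then \eqref{eq:main} has a solution. If $h=1$, then it has a solution if and only if $\alpha$ is a sum of elements of $R_1$.}
\medskip

For instance, suppose that $B$ and $B'$ are similar diagonalizable matrices, and that $B'B^{-1}$ is diagonalizable, similar to its inverse, and without eigenvalue $-1$. Then the same similarity classes can be realized with $B'=B^T$ (Corollary~\ref{cor:transpose}).

We call a solution \emph{irreducible} if $\langle g_1,\dots,g_k\rangle\cap\GL_n(\C)$ acts irreducibly on $\C^n$.

\medskip
\noindent{\bf Theorem~\ref{thm:irr}.}\quad{\it If $h\geq2$, then \eqref{eq:main} has an irreducible solution, except when $h=2$, $n\geq2$ and all local monodromies on the cover are scalar. If $h=1$, then $\alpha\in\Sigma$ is necessary for an irreducible solution, and it is sufficient unless $\alpha$ is borderline.}
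\medskip

The term \emph{borderline} is defined in Definition~\ref{def:border}. It never applies when $n$ is odd, and no $\alpha\in\Sigma$ is borderline when the eigenvalues are generic.

Three cases are not settled here: non-semisimple classes, classes violating (H), and irreducibility for borderline $\alpha$. Examples~\ref{ex:minus} and \ref{ex:border} show that in the last two cases the answer can differ from the answer on the cover.

The difficulty is to find a self-dual point in a moduli space of local systems. We pass to Higgs bundles, whose characteristic polynomials are subject only to linear conditions and so can be averaged. A Hermitian Higgs bundle is then rebuilt from the averaged polynomial, and Weil's criterion equips it with a connection. Spectral curves have been applied to the $\GL_n$ problem by Lee and Lee \cite{LL}. Our Hermitian form is the one familiar from the Hitchin fibration for unitary groups \cite{LN}, \cite{Z}. Theorem~\ref{thm:irr} follows from a dimension estimate, modeled on that of \cite{CB1} and proved by an isotropy argument as in \cite{Gi}.

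\section{Conjugacy classes and local systems}

\subsection{Outer classes}
Write $G=\GL_n(\C)$. By a \emph{class} we mean an orbit of $G$ acting on $\widehat G$ by conjugation. Classes contained in $G$ are \emph{inner}. We have
\[
g(A\sigma)g^{-1}=gAg^T\sigma,\qquad (A\sigma)^2=AA^{-T},
\]
and an outer class is semisimple when this square is diagonalizable. The following is classical; see \cite{HS}.

\begin{lemma}\label{lem:square}
Outer elements with conjugate squares are conjugate.
\end{lemma}

\begin{proof}
We may assume $a^2=b^2$, where $a=A\sigma$. Put $t=ba^{-1}$. Then $b^2=t(ata^{-1})a^2$, so $at^{-1}a^{-1}=t$. The map $u\mapsto au^{-1}a^{-1}=Au^TA^{-1}$ extends to a linear anti-automorphism of the matrix algebra. It therefore fixes a square root $r$ of $t$ which is a polynomial in $t$. Hence $rar^{-1}=r^2a=b$.
\end{proof}

If $g$ is inner and $a$ is outer, then $ga=(gag^{-1})g=a(a^{-1}ga)$. These moves do not change the group generated by a solution. The first lets us assume that the outer classes are $C_1,\dots,C_{2h}$. The two together let us replace any inner class $C_i$ by $C_i^{-1}$.

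\subsection{The double cover}
Choose distinct points $t_1,\dots,t_k\in\P^1$, and let $\pi:X\to\P^1$ be the double cover branched at $t_1,\dots,t_{2h}$. It has genus $h-1$. Let $\tau$ be its involution and put $D=\pi^{-1}\{t_1,\dots,t_k\}$, so that $|D|=2k-2h$.

We attach a class $C_x\subset G$ to each $x\in D$. The point over an outer $t_i$ receives the class of $g_i^2$. The two points over an inner $t_i$ receive $C_i$ and $C_i^{-1}$.

\begin{definition}
Let $\L$ be a local system on $X\setminus D$, and put $\L^*=\tau^*\L^\vee$. A \emph{pairing of sign} $\varepsilon=\pm1$ is an isomorphism $\L\cong\L^*$ whose associated maps $b:\L_x\times\L_{\tau x}\to\C$ satisfy $b(v,w)=\varepsilon b(w,v)$. It is \emph{symmetric} if $\varepsilon=1$.
\end{definition}

\begin{lemma}\label{lem:cover}
Equation \eqref{eq:main} has a solution (an irreducible solution) if and only if there is a local system (an irreducible local system) on $X\setminus D$ with a symmetric pairing and with local monodromy in $C_x$ at each $x\in D$.
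\end{lemma}

\begin{proof}
The group $\widehat G$ is the subgroup of the orthogonal group of $\C^n\oplus(\C^n)^\vee$ which permutes the two summands. So $\widehat G$-local systems which induce the cover $\pi$ are the same as the direct images $\pi_*\L$ of local systems with a symmetric pairing. The monodromy group of $\L$ is $\langle g_1,\dots,g_k\rangle\cap G$. A solution gives local monodromies in the classes $C_x$. Conversely, these local monodromies determine the outer classes by Lemma~\ref{lem:square}. They determine the inner classes up to inversion, which is harmless.
\end{proof}

\subsection{Types}
Let $I$ be the set of pairs $(x,\xi)$ with $x\in D$ and $\xi$ an eigenvalue of $C_x$. It has the involution $(x,\xi)\mapsto(\tau x,\xi^{-1})$. By (H), every fixed point has the form $(x,1)$ with $x$ a ramification point. We order the eigenvalues at each $x$ in such a way that the involution reverses the orders.

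Let $\Gamma$ be the lattice of integer vectors $\beta=(n;m_{x,\xi})$ with $\sum_\xi m_{x,\xi}=n$ for each $x$. We call $n$ the \emph{rank} of $\beta$. The involution of $I$ induces an involution $\beta\mapsto\beta^*$, and $\beta$ is \emph{symmetric} if $\beta^*=\beta$. Put
\[
(\beta,\beta')=\sum_I m_{x,\xi}m'_{x,\xi}-(2k-4)nn',\qquad p(\beta)=1-\tfrac12(\beta,\beta),
\]
\[
\det\beta=\prod_I\xi^{m_{x,\xi}},\qquad s(\beta)=\sum_{x=\tau x}m_{x,1},
\]
where $m_{x,1}=0$ if $(x,1)\notin I$. Note that $\det\beta^*=(\det\beta)^{-1}$.

A \emph{type} is a vector with $n>0$ and all $m_{x,\xi}\geq0$. A local system has type $\beta$ if its monodromy at each $x$ is diagonalizable, with eigenvalue $\xi$ of multiplicity $m_{x,\xi}$. In that case $\L^*$ has type $\beta^*$. The classes $C_x$ define a symmetric type, which we call $\alpha$.

\section{Symmetric decompositions into roots}

In this section $h=1$, so that $X$ is a sphere and $2k-4=|D|-2$. Then $\Gamma$ is the root lattice of a star-shaped graph with one leg for each $x\in D$. The coordinate of $\beta$ at the center is $n$. Its coordinate at the $j$-th vertex of the leg $x$ is $n$ minus the sum of the first $j$ multiplicities at $x$.

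The reflections in a leg permute the multiplicities. Hence the set $R$ of roots of positive rank does not depend on the orders chosen, consists of types, and is preserved by $*$. A root of rank zero has $\det=\xi/\xi'\neq1$, for two distinct eigenvalues at some point. Let
\[
R_1=\{\beta\in R:\det\beta=1\}.
\]
Let $\Sigma$ be the set of $\beta\in R_1$ such that $p(\beta)>\sum p(\beta_i)$ whenever $\beta$ is a sum of two or more elements $\beta_i\in R_1$.

\begin{theorem}[\cite{CB3}; \cite{CBS}, \cite{CBH}, \cite{Sh2}]\label{thm:GL}
Let $\beta$ be a type. There is a local system of type $\beta$ if and only if $\beta$ is a sum of elements of $R_1$. There is an irreducible one if and only if $\beta\in\Sigma$.
\end{theorem}

We use the following standard facts \cite[Chapter 5]{K2}. If $\beta$ is a real root, $\gamma$ is a root and $\pm(\beta,\gamma)<0$, then $\gamma\pm\beta$ is a root or zero. The positive imaginary roots are permuted by the Weyl group, and any two of them pair non-positively. A non-zero non-negative vector with connected support which pairs non-positively with every simple root is an imaginary root.

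\begin{lemma}\label{lem:imag}
A sum of positive imaginary roots of a star-shaped graph is an imaginary root.
\end{lemma}

\begin{proof}
Apply an element of the Weyl group which minimizes the height of the sum. The sum then pairs non-positively with every simple root. Each summand has connected support, and this support contains the center because the legs are of finite type. So the sum has connected support.
\end{proof}

The next lemma is a symmetric counterpart of the canonical decomposition of \cite{CB2}.

\begin{lemma}\label{lem:sym}
If a symmetric vector $\alpha$ is a sum of elements of $R_1$, then
\[
\alpha=\sum_i(\beta_i+\beta_i^*)+\sum_j\gamma_j
\]
with $\beta_i,\gamma_j\in R_1$ and every $\gamma_j$ symmetric.
\end{lemma}

\begin{proof}
Call an element of $R_1$ an \emph{atom} if it is not a sum of two or more elements of $R_1$. Distinct atoms $\beta,\gamma$ satisfy $(\beta,\gamma)\leq0$. Otherwise one of them is real, and $\gamma-\beta$ is a root with $\det=1$. It has non-zero rank, so $\gamma-\beta$ or $\beta-\gamma$ lies in $R_1$, a contradiction. We now use induction on the rank of $\alpha$.

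\noindent{\bf Case 1.} Some atom $\beta$ has $(\alpha,\beta)>0$.

Then also $(\alpha,\beta^*)>0$. When $\alpha$ is written as a sum of atoms, both $\beta$ and $\beta^*$ must therefore occur. Subtract $\beta$ if it is symmetric, and $\beta+\beta^*$ if it is not, and apply the inductive hypothesis.

\noindent{\bf Case 2.} $(\alpha,\beta)\leq0$ for all atoms, and hence for all $\beta\in R_1$.

Write $\alpha=\sum\beta_i$ with $\beta_i\in R_1$ and as few terms as possible. Suppose that $\beta_i$ is real. Then $(\beta_i,\beta_j)\geq0$ for all $j$, since otherwise two terms could be merged. This gives $(\alpha,\beta_i)\geq2$, which is excluded. So all the terms are imaginary, and $\alpha\in R_1$ by Lemma~\ref{lem:imag}.
\end{proof}

\section{Hermitian Higgs bundles}

Here $h\geq1$ is arbitrary, and $K$ is the canonical bundle of $X$. Choose complex numbers $\lambda_{x,\xi}$, for $(x,\xi)\in I$, with $\lambda_{\tau x,\xi^{-1}}=-\lambda_{x,\xi}$. We require that representatives of the two-element orbits be linearly independent over $\mathbb{Q}$. Then the $\lambda_{x,\xi}$ at a given $x$ are distinct, and
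\begin{equation}\label{eq:lambda}
\sum_I m_{x,\xi}\lambda_{x,\xi}=0\quad\Longleftrightarrow\quad\beta\text{ is symmetric}.
\end{equation}

\begin{definition}
A \emph{parabolic bundle} of type $\beta$ is a vector bundle $E$ on $X$ with a flag in $E_x$ for each $x\in D$, whose successive quotients have dimensions $m_{x,\xi}$. A \emph{Higgs field} on it is a map $\varphi:E\to E\otimes K(D)$ whose residue at each $x$ preserves the flag and acts on the quotients by the scalars $\lambda_{x,\xi}$. We call $(E,\varphi)$ a \emph{Higgs bundle} of type $\beta$.
\end{definition}

The residues are diagonalizable, and they determine the flags. The degree of $E$ is not prescribed.

\begin{lemma}\label{lem:higgs}
Let $\beta$ be a symmetric type. If $h\geq2$, or if $h=1$ and $\beta\in R$, then there is a Higgs bundle of type $\beta$.
\end{lemma}

\begin{proof}
There is an indecomposable parabolic bundle $E$ of type $\beta$. For $h\geq2$, take any flags on an indecomposable vector bundle of the right rank; these exist in every positive genus. For $h=1$, Kac's theorem \cite{K1} gives an indecomposable representation of dimension $\beta$ of the star with its arrows pointing inward. Its maps are injective, so it is a system of flags on a trivial bundle.

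By Serre duality, the obstruction to the existence of $\varphi$ is the linear functional
\[
u\longmapsto\sum_I\lambda_{x,\xi}\tr(\mathrm{gr}_{x,\xi}\,u)
\]
on the flag-preserving endomorphisms of $E$. It vanishes on nilpotent $u$, and by (\ref{eq:lambda}) on scalars. These span, because $E$ is indecomposable.
\end{proof}

A Higgs bundle is \emph{Hermitian} if it has a perfect pairing $B:E\otimes\tau^*E\to\O_X$ such that
\[
B(w,v)=\tau^*B(v,w),\qquad B(\varphi v,w)+B(v,\varphi w)=0.
\]
In this case $\deg E=0$, and the flags at $x$ and $\tau x$ are annihilators of one another.

\begin{lemma}\label{lem:herm}
If there is a Higgs bundle of symmetric type $\beta$, then there is a Hermitian one.
\end{lemma}

\begin{proof}
{\bf Step 1.} The characteristic polynomial.

Let $P=y^n+a_1y^{n-1}+\dots+a_n$, with $a_j\in H^0(X,K(D)^j)$, be the characteristic polynomial of the given Higgs field. Near $x\in D$ choose a coordinate $z$, with $\tau^*z=-z$ if $x$ is ramified, and trivialize $K(D)$ by $dz/z$. The matrix $y-\varphi$ has corank $m_{x,\xi}$ at the point $(0,\lambda_{x,\xi})$. Therefore
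\begin{equation}\label{eq:mult}
P\in(z,\,y-\lambda_{x,\xi})^{m_{x,\xi}}\qquad\text{for all }(x,\xi)\in I.
\end{equation}
Since $\beta$ is symmetric, these linear conditions are permuted by the substitution $a_j\mapsto(-1)^j\tau^*a_j$. After averaging, we have a monic $P$ which satisfies (\ref{eq:mult}) and $\tau^*a_j=(-1)^ja_j$.

\noindent{\bf Step 2.} The generic fiber.

Let $F=\C(X)$, and write $\bar f=\tau^*f$. Choose a non-zero $\tau$-invariant rational $1$-form $\omega$, and define $Q\in F[Y]$ by $P(Y\omega)=\omega^nQ(Y)$. The involution extends to $V=F[Y]/(Q)$ by $\bar Y=-Y$. Let $\ell:V\to F$ take the coefficient of $Y^{n-1}$, and choose $c\in F^\times$ with $\bar c=(-1)^{n-1}c$. Then
\[
B(v,w)=c\,\ell(v\bar w)
\]
is a non-degenerate Hermitian form on $V$, and $\varphi=Y\omega$ is skew for it.

It remains to choose a lattice at each point $x$ of $X$, on which $\varphi$ has the required polar behavior, so that the lattices at $x$ and $\tau x$ are dual. We may work in completions. At all but finitely many pairs of points, $\omega$ generates $K(D)$ and $c$ is a unit. There we use the lattices $\O_x[Y]$, which are dual because $Q$ is monic.

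\noindent{\bf Step 3.} The remaining unramified points.

It suffices to choose the lattice at one point $x$ of each pair. Indeed $\varphi$ then acts on the dual lattice with residue equal to minus the transpose. Let $y$ be the quotient of $\varphi$ by a local generator of $K(D)$. If $x\notin D$, use $\O_x[y]$.

If $x\in D$, take the generator $dz/z$. By (\ref{eq:mult}) and Hensel's lemma, $P=\prod_\xi P_\xi$ over $\C[[z]]$, where $P_\xi$ is monic of degree $m=m_{x,\xi}$ and lies in $(z,y-\lambda_{x,\xi})^m$. Hence
\[
Q_\xi(\eta)=z^{-m}P_\xi(\lambda_{x,\xi}+z\eta)
\]
is a monic polynomial over $\C[[z]]$. The completion of $V$ is a product of algebras $V_\xi$, and $V_\xi$ contains the lattice $\Lambda_\xi=\C[[z]][\eta]/(Q_\xi)$. On it $y=\lambda_{x,\xi}+z\eta$ has scalar residue. We use $\bigoplus_\xi\Lambda_\xi$.

\noindent{\bf Step 4.} The ramified points.

The same decomposition is available, and $B$ pairs $V_\xi$ only with $V_{\xi^{-1}}$. For each pair $\xi\neq\xi^{-1}$, use $\Lambda_\xi$ in $V_\xi$ and its dual in $V_{\xi^{-1}}$. By (H) only $\xi=1$ can remain. Here $\lambda_{x,1}=0$, and $m=m_{x,1}\equiv n\pmod 2$. We have $\bar\eta=\eta$, so $\Lambda_1$ is stable under the involution.

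Put $f=\omega/(dz/z)$, so that $y=fY$. Put $U=P/P_1$, which is a unit of $\Lambda_1$. Let $\ell_1$ take the coefficient of $\eta^{m-1}$. By partial fractions, for $v,w\in V_1$,
\[
B(v,w)=c\,f^{n-1}z^{1-m}\,\ell_1(U^{-1}v\bar w).
\]
The last factor is a perfect pairing on $\Lambda_1$. The order of $c$ is congruent to $n-1$ modulo $2$, and the order of $f$ is even. So $cf^{n-1}z^{1-m}$ has even order, say $2e$. The lattice $z^{-e}\Lambda_1$ is self-dual, and $\varphi$ has residue zero on it.
\end{proof}

We will use Weil's criterion in the following form \cite[Theorem 7.1]{CB3}. Let $E$ be an indecomposable parabolic bundle on a compact Riemann surface, and let $\mu_{x,\xi}$ be numbers with $\deg E+\sum m_{x,\xi}\mu_{x,\xi}=0$. Then $E$ has a logarithmic connection whose residues preserve the flags and act on the quotients by the $\mu_{x,\xi}$.

\begin{proposition}\label{prop:pairing}
If there is a Higgs bundle of symmetric type $\beta$, then there is a local system of type $\beta$ with a symmetric pairing.
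\end{proposition}

\begin{proof}
We use induction on the rank. Let $(E,\varphi,B)$ be given by Lemma~\ref{lem:herm}.

\noindent{\bf Case 1.} The parabolic bundle $E$ is a non-trivial direct sum $E'\oplus E''$.

The diagonal blocks of $\varphi$ are Higgs fields on $E'$ and $E''$. The residue theorem for their traces and (\ref{eq:lambda}) show that the types of $E'$ and $E''$ are symmetric. Apply the inductive hypothesis to both and take the orthogonal sum.

\noindent{\bf Case 2.} $E$ is indecomposable.

By (H) we can choose $\mu_{x,\xi}$ with $e^{-2\pi i\mu_{x,\xi}}=\xi$ and $\mu_{\tau x,\xi^{-1}}=-\mu_{x,\xi}$. Both $\deg E$ and $\sum m_{x,\xi}\mu_{x,\xi}$ vanish, so Weil's criterion gives a connection $\nabla$. Define its adjoint by
\[
dB(v,w)=B(\nabla v,w)+B(v,\nabla^\dagger w).
\]
The residue of $\nabla^\dagger$ at $\tau x$ is minus the transpose of the residue of $\nabla$ at $x$. So $\nabla^\dagger$ satisfies the same residue conditions as $\nabla$, and so does $\frac12(\nabla+\nabla^\dagger)$. This last connection preserves $B$, and its horizontal sections therefore have a symmetric pairing. The $\mu_{x,\xi}$ at each $x$ are distinct modulo $\mathbb{Z}$, so the local system has type $\beta$.
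\end{proof}

\section{Existence of solutions}

\begin{theorem}\label{thm:weak}
Let $C_1,\dots,C_k$ be semisimple classes of $\widehat G$ which satisfy {\rm(H)}, and let $2h\geq2$ of them be outer. If $h\geq2$, then \eqref{eq:main} has a solution. If $h=1$, then it has a solution if and only if $\alpha$ is a sum of elements of $R_1$.
\end{theorem}

\begin{proof}
For $h\geq2$, combine Lemma~\ref{lem:higgs}, Proposition~\ref{prop:pairing} and Lemma~\ref{lem:cover}.

Let $h=1$. The condition is necessary by Theorem~\ref{thm:GL}. If it holds, decompose $\alpha$ as in Lemma~\ref{lem:sym}. Theorem~\ref{thm:GL} gives a local system $\L_i$ of type $\beta_i$, and $\L_i\oplus\L_i^*$ has a tautological symmetric pairing. Lemma~\ref{lem:higgs} and Proposition~\ref{prop:pairing} give a local system of type $\gamma_j$ with a symmetric pairing. The orthogonal sum of all these has type $\alpha$, and Lemma~\ref{lem:cover} applies.
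\end{proof}

\begin{corollary}\label{cor:transpose}
Let $C$ and $S$ be semisimple classes of $\GL_n(\C)$, where $S=S^{-1}$ and $-1$ is not an eigenvalue of $S$. If $B'B^{-1}\in S$ for some $B,B'\in C$, then $B^TB^{-1}\in S$ for some $B\in C$.
\end{corollary}

\begin{proof}
Let $C_1$ be the class of $\sigma$, let $C_2$ be the outer class with squares in $S$, and let $C_3=C$. The non-trivial classes on the cover are $S$, $C$ and $C^{-1}$. By hypothesis there is a local system of type $\alpha$, so Theorems~\ref{thm:GL} and \ref{thm:weak} give a solution. After conjugation it is $(\sigma,B^T\sigma,B)$, and $(B^T\sigma)^2=B^TB^{-1}$.
\end{proof}

\begin{example}\label{ex:minus}
Hypothesis (H) cannot be omitted. Let $n=2$, let $C_1=C_2$ be the class of skew forms, and let $C_3$ be a non-scalar inner class. The classes on the cover are $-1$, $-1$, $C_3$ and $C_3^{-1}$, so a local system exists there. However $g_1g_2$ is always scalar, so (\ref{eq:main}) has no solution.
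\end{example}

\section{Irreducible solutions}

\begin{definition}\label{def:border}
Let $h=1$. We call $\alpha$ \emph{borderline} if $s(\alpha)=0$ and
\[
\alpha=\sum_{i=1}^r(\beta_i+\beta_i^*),\qquad p(\alpha)=1+2\sum_{i=1}^rp(\beta_i),
\]
for some $\beta_1,\dots,\beta_r\in R_1$.
\end{definition}

The condition $s(\alpha)=0$ says that $1$ is not an eigenvalue of $g_1^2$ or $g_2^2$. It fails whenever $n$ is odd.

\begin{theorem}\label{thm:irr}
Keep the hypotheses of Theorem~\ref{thm:weak}. If $h\geq2$, then \eqref{eq:main} has an irreducible solution, except when $h=2$, $n\geq2$ and every $C_x$ is scalar. If $h=1$, then $\alpha\in\Sigma$ is necessary for an irreducible solution, and it is sufficient unless $\alpha$ is borderline.
\end{theorem}

Call the eigenvalues \emph{generic} if $\det\beta\neq1$ for every non-symmetric type $\beta$ whose multiplicities are at most those of $\alpha$. For fixed multiplicities this is a dense open condition.

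\begin{corollary}
If $h=1$ and the eigenvalues are generic, then \eqref{eq:main} has an irreducible solution if and only if $\alpha\in\Sigma$.
\end{corollary}

\begin{proof}
Suppose that $\alpha\in\Sigma$ is borderline. The $\beta_i$ are then symmetric with $s(\beta_i)=0$, so they have even rank. Summing over the orbits in $I$ shows that $(\beta_i,\beta_j)$ is even and that $(\beta_i,\beta_i)$ is divisible by $4$. In particular the $\beta_i$ are imaginary. The equation in Definition~\ref{def:border} becomes
\[
-\sum_i(\beta_i,\beta_i)-4\sum_{i<j}(\beta_i,\beta_j)=2r,
\]
which is impossible for $r=1$.

For $r\geq2$, join $i$ to $j$ when $(\beta_i,\beta_j)\neq0$. If this graph is connected, the left side is at least $8(r-1)>2r$. If it is not, Lemma~\ref{lem:imag} writes $\alpha$ as a sum of two orthogonal elements $\alpha',\alpha''$ of $R_1$. Then $p(\alpha)=p(\alpha')+p(\alpha'')-1$, contrary to $\alpha\in\Sigma$.
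\end{proof}

\begin{example}\label{ex:border}
Let $n=2$, $k=3$ and $u\neq0,\pm1$. Let $g_1^2$ have eigenvalues $u^{\pm1}$, let $g_2^2$ have eigenvalues $-u^{\pm1}$, and let the inner element $g_3$ have eigenvalues $\pm1$. Then $\alpha$ is the primitive imaginary root of $\widetilde D_4$, and it lies in $\Sigma$.

Let $J$ be the standard skew matrix. The projection $G\to\mathrm{PGL}_2$ extends to $\widehat G$ by $\sigma\mapsto J$. If $M_1,M_2\in\mathrm{SL}_2$ represent the images of $g_1,g_2$, then $g_i^2=-M_i^2$. For any solution we get $(\tr M_1)^2+(\tr M_2)^2=4$ and $\tr M_1M_2=0$. So the commutator of $M_1$ and $M_2$ has trace $2$, and they share an eigenvector. Every solution is reducible.
\end{example}

\subsection{Proof of Theorem~\ref{thm:irr}}
Put
\[
\delta(\beta)=\tfrac12\big(s(\beta)-(\beta,\beta)\big)=p(\beta)-1+\tfrac12s(\beta).
\]
Suppose that $\L$ has a pairing. The endomorphisms of $\L$ which are skew for it form a local system $\mathfrak a$ on $\P^1\setminus\{t_1,\dots,t_k\}$, with $\pi^*\mathfrak a=\End\L$. We write $j$ for the inclusion of either punctured curve in its compactification. The group $H^1(j_*\mathfrak a)$ consists of the first order deformations of $\L$ and its pairing which fix the local classes. By Poincar\'e duality, the cup product and the trace give it a symplectic form (compare \cite{Go}).

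\begin{lemma}\label{lem:dim}
If $\L$ has type $\beta$ and a pairing of sign $\varepsilon$, then
\[
\dim H^1(j_*\mathfrak a)=\tfrac12\big(\varepsilon s(\beta)-(\beta,\beta)\big)+2\dim H^0(\mathfrak a).
\]
If $\L$ is any irreducible local system of type $\beta$, then $\dim H^1(j_*\End\L)=2p(\beta)$.
\end{lemma}

\begin{proof}
Let $c_i$ be the codimension of the invariants of $\mathfrak a$ around $t_i$. At an inner point $c_i=n^2-\sum_\xi m_{x,\xi}^2$, for either $x$ above $t_i$. At an outer point the invariants consist of one general linear algebra for each pair $\xi\neq\xi^{-1}$, together with the Lie algebra of an $\varepsilon$-symmetric form of rank $m_{x,1}$. So there
\[
c_i=n^2-\tfrac12\sum_\xi m_{x,\xi}^2+\tfrac12\varepsilon m_{x,1}.
\]
The Euler characteristic of $j_*\mathfrak a$ is $2n^2-\sum c_i$, and $H^2$ is dual to $H^0$. This gives the first formula. The second is the same computation on $X$.
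\end{proof}

The computation also shows that $\sum\dim C_i=2n^2+\delta(\alpha)$. Hence every irreducible component $Z$ of the variety of solutions of (\ref{eq:main}) satisfies
\begin{equation}\label{eq:lower}
\dim Z\geq n^2+\delta(\alpha).
\end{equation}

Let $\L$ be the local system on $X\setminus D$ at a geometric generic point of $Z$. Let $\L_1,\dots,\L_N$ be its composition factors, of types $b_1,\dots,b_N$. Since $\L\cong\L^*$, these are permuted by $*$. Their isomorphism classes therefore consist of pairs $\{\L_a,\L_a^*\}$ of distinct classes, together with self-dual classes. Define
\[
\rho=\sum_{\text{pairs}}2p(b_a)+\sum_{\text{self-dual classes}}\delta(b_a).
\]

\begin{lemma}\label{lem:isotropy}
We have $\delta(\alpha)\leq\rho$.
\end{lemma}

\begin{proof}
Choose a smooth variety $Z'$, \'etale over the reduced variety $Z$, over which the composition series is defined. We may assume that its factors are irreducible and of constant type at every point. We may also assume that the isomorphisms among the $\L_a$ and the $\L_a^*$ are defined over $Z'$.

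Fix a point of $Z'$, with tangent space $T$, and put $d=\dim H^0(\mathfrak a)$. The deformation map $\kappa:T\to H^1(j_*\mathfrak a)$ has kernel of dimension at most $n^2-d$, the dimension of the space of coboundaries. We claim that the symplectic form has rank at most $\rho$ on $\kappa(T)$.

Let $\mathfrak p\subset\End\L$ consist of the endomorphisms which preserve the composition series. After pulling back to $X$, each $\kappa(v)$ comes from $H^1(X\setminus D,\mathfrak p)$. The local monodromies are semisimple, so near each puncture $\mathfrak p$ is a direct summand of $\End\L$. Hence $\kappa(v)$ comes from $H^1(j_*\mathfrak p)$. The trace form on $\mathfrak p$ is the sum of the trace forms on the quotients $\End\L_a$. So the form on $T$ factors through the deformation maps
\[
\kappa_a:T\to H^1(j_*\End\L_a).
\]

If $\L_{a'}$ is isomorphic to $\L_a$ or $\L_a^*$, then $\kappa_{a'}$ is determined by $\kappa_a$. By Lemma~\ref{lem:dim}, $\kappa_a$ has rank at most $2p(b_a)$. If $\L_a$ is self-dual, then by Schur's lemma it has a pairing of some sign, and it has no non-zero skew endomorphisms. In that case $\kappa_a$ takes values among the deformations which preserve the pairing, so its rank is at most $\delta(b_a)$. This proves the claim.

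In a symplectic space of dimension $2e$, a subspace on which the form has rank at most $\rho$ has dimension at most $e+\rho/2$. Therefore
\[
\dim Z\leq(n^2-d)+\tfrac12\big(\delta(\alpha)+2d+\rho\big)=n^2+\tfrac12\big(\delta(\alpha)+\rho\big).
\]
Now compare with (\ref{eq:lower}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
For $h=1$, the condition $\alpha\in\Sigma$ is necessary by Theorem~\ref{thm:GL}. Suppose that $h=2$ and every $C_x$ is scalar. Then $X$ is a torus, and the product of the scalars is $1$. So the monodromy group on $X$ is abelian, and it is reducible for $n\geq2$.

In the cases where an irreducible solution is asserted, Theorem~\ref{thm:weak} provides a component $Z$. We assume that $N\geq2$ and show that $\delta(\alpha)>\rho$, contrary to Lemma~\ref{lem:isotropy}.

\noindent{\bf Case 1.} $h=1$.

Each $b_a$ lies in $R_1$ by Theorem~\ref{thm:GL}, so $p(b_a)\geq0$. Since $\alpha\in\Sigma$, we have $p(\alpha)-1=u+\sum_ap(b_a)$ with $u\geq0$. The function $s$ is additive and non-negative. Hence
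\[
\delta(\alpha)-\rho\ \geq\ u+\#\{\text{self-dual classes}\}+\tfrac12\sum_{\L_a\not\cong\L_a^*}s(b_a).
\]
If the right side vanishes, then no factor is self-dual, $s(\alpha)=0$ and $u=0$. This means that $\alpha$ is borderline.

\noindent{\bf Case 2.} $h\geq2$.

For any two types,
\[
-(\beta,\beta')=(2h-4)nn'+\sum_{x\in D}\Big(nn'-\sum_\xi m_{x,\xi}m'_{x,\xi}\Big),
\]
and every term on the right is non-negative. In particular $\delta(b_a)\geq0$. Moreover
\[
\delta(\alpha)=\sum_a\delta(b_a)-\sum_{a<a'}(b_a,b_{a'}).
\]

Consider a pair $\{\L_a,\L_a^*\}$, with $\L_a$ of type $\beta$. Its terms in $\delta(\alpha)$ exceed its term in $\rho$ by at least
\[
2\delta(\beta)-(\beta,\beta^*)-2p(\beta)=s(\beta)-(\beta,\beta^*)-2.
\]
By (H), each of the $2h$ ramification points contributes at least $1$ to $s(\beta)-(\beta,\beta^*)$. So the excess is positive, and $\delta(\alpha)>\rho$ if there is any such pair.

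If there is none, then $\delta(\alpha)-\rho\geq-\sum_{a<a'}(b_a,b_{a'})$. This vanishes only if $h=2$ and, at each $x$, all the $b_a$ are concentrated on one common eigenvalue. That is the excluded case.
\end{proof}

\end{document}
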